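\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\strip}{\mathbb{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\demi}{\frac{1}{2}}

\begin{document}
\title{Resonances on some hyperbolic surfaces of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete hyperbolic surfaces of infinite genus on which the resolvent of the Laplacian continues meromorphically to $\cc$, with poles of finite rank. Geometric finiteness is therefore not necessary for this continuation. The resonances can be made to include an essentially arbitrary discrete subset of the left half-plane, so their number obeys no general bound.
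\end{abstract}
\maketitle

\section{Introduction}

This paper shows that resonances can be defined in the whole complex plane on certain hyperbolic manifolds which are not geometrically finite, and that they can then be arbitrarily numerous.\\

For $X=\Gamma\backslash\hh^{n+1}$, the continuation of
\[R_X(s)=(\Delta_X-s(n-s))^{-1}\]
to $s\in\cc$ has been obtained for larger and larger classes of groups. Mazzeo and Melrose \cite{MM} treated convex co-compact groups, Guillop\'e and Zworski \cite{GZ1} surfaces of finite type, and Froese, Hislop and Perry \cite{FHP} geometrically finite groups in dimension $3$. Guillarmou \cite{G} allowed rational cusps of any rank in any dimension, and proved that a disc of radius $R$ contains $O(R^{n+2})$ resonances. Guillarmou and Mazzeo \cite{GM} reached all geometrically finite groups, for which the scattering operator had been continued by Bunke and Olbrich \cite{BO}. The resonances in this generality were counted by Borthwick and Guillarmou \cite{BG}.

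There are reasons to suspect that the theory ends there. On a geometrically infinite $3$-manifold with finitely generated fundamental group, $0$ lies in the essential spectrum, by Canary's theorem \cite{C} and tameness \cite{Ag,CG}. So for finitely generated groups in dimensions $2$ and $3$, meromorphic continuation is equivalent to geometric finiteness. For infinitely generated groups there is a different obstacle. A cyclic Fuchsian group of translation length $\ell$ has resonances at $2\pi i\mathbb{Z}/\ell$, and with generators of unbounded length one expects $\{\Re(s)=0\}$ to be a natural boundary. We know of no earlier example of a geometrically infinite hyperbolic manifold whose resolvent continues to $\cc$.\\

Our first result is the
\begin{theo}\label{main}
There is a complete hyperbolic surface $X$ of infinite genus whose resolvent
\[R_X(s):L^2_{comp}(X)\to H^2_{loc}(X)\]
continues meromorphically from $\{\Re(s)>1\}$ to $\cc$, all polar parts having finite rank. Moreover $X$ can be chosen to contain an isometric copy of any given compact subset of an orientable convex co-compact hyperbolic surface of infinite area.
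\end{theo}

On a non-elementary surface of finite type and infinite area, the number of resonances in a disc of radius $R$ is comparable to $R^2$ \cite{GZ1,GZ2}. The upper bound does not survive in any form.

\begin{theo}\label{presc}
Let $\mc{Z}\subset\{\Re(s)\leq 0\}\setminus(-\demi\nn_0)$ have no accumulation point in $\cc$. There is a complete hyperbolic surface of infinite genus whose resolvent continues as in Theorem \ref{main} and has a pole at every point of $\mc{Z}$.
\end{theo}

The counting function can thus exceed any given function, in discs as well as in a fixed vertical strip. The same groups give examples in higher dimension.

\begin{cor}\label{higher}
In every even dimension there is a geometrically infinite hyperbolic manifold whose resolvent continues meromorphically to $\cc$ with poles of finite rank.
\end{cor}

The groups are finely tuned, and we claim nothing about typical surfaces of infinite type. We do not determine the whole set of resonances, and we do not treat odd dimensions.\\

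The proofs use a Schottky group with one small circle in all but finitely many gaps of a Cantor set $F$ of positive measure. The radii are adjusted so that the small circles cancel the singularities created by the large ones. The difficulty is that a word starting with a given generator lives inside the circle of that generator, where no later circle may be placed. We therefore replace the Taylor coefficients of a function at each circle by integrals over nearby points of $F$, chosen to annihilate the singular functions which that circle produces. The transfer operator then becomes triangular up to a smoothing error, and the continuation of $R_X(s)$ is reduced to that of a bilinear form $M(s)$ on $F$ (Section \ref{param}). Since small circles accumulate at every point of $F$, a fixed point argument can make $M(s)$ meromorphic (Section \ref{choice}).

Tuning the generators of a Dirichlet series to force a continuation is an idea from the theory of Beurling and Helson zeta functions; see \cite{BDR,S,BR,An}. The transfer operators are those of \cite{GLZ}, the piecewise polynomial decomposition is a variant of Alpert's \cite{Al}, and the cancellation of errors by matching local moments is in the spirit of noise shaping \cite{DD}.\\

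We write $\cjg z\cjd=(1+|z|^2)^{1/2}$ and $\hat c(s)=\int e^{-st}c(t)dt$. Pairings are bilinear. A meromorphic family of operators, forms or kernels is \emph{finite-meromorphic} if its polar coefficients have finite rank. A quantity depending on $k\in\nn$ and $s$ is \emph{negligible} if it is $O(2^{-Nk})$ for all $N$, and \emph{tempered} if it is $O(2^{Ck})$ for some $C$, locally uniformly in $s$ away from its poles. We fix
\[a=\eta=10^{-3},\qquad L=a^{-1}\log 2,\qquad \sigma=(1-\eta)a,\]
\[\dd=\{|s-2a|<a/10\},\qquad \strip=\{a/2\leq\Re(s)\leq 4a\},\qquad \Omega=\{\Re(s)<3a\}.\]
The number $\eps>0$ is small compared with $\eta$, and $O(\eps)$ stands for an absolute multiple of $\eps$. Constants $C(m)$ depend only on a polynomial degree $m$ and on these fixed numbers. We fix a non-decreasing sequence of integers $1\leq m_k\to\infty$, growing so slowly that $C(m_k)=2^{o(k)}$ for each such constant below. Three large parameters $k_0,k_1,T$ will be chosen, in this order.

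\section{Geometry of the surface}

\subsection{A Cantor set of positive measure}
Let $\rho_k=c_02^{-(1+\eps)k}$, where $c_0$ is such that $\sum_{k\geq0}2^{k+1}\rho_k=\demi$. To each binary word $\al$ of length $|\al|=k$ we attach a closed interval $I_\al$ with centre $x_\al$, called a \emph{cell of level} $k$. We start with $I_\emptyset=[0,1]$ and obtain $I_{\al0},I_{\al1}$ by removing from $I_\al$ the gap $\{|x-x_\al|<\rho_k\}$. Cells of level $k$ have a common length in $(2^{-k-1},2^{-k}]$. The resulting Cantor set $F$ has measure $\demi$, and $\psi:=2\,dx|_F$ gives mass $2^{-k}$ to each cell of level $k$. For $\al\neq\beta$,
\begin{equation}\label{sep}
|x_\al-x_\beta|\geq\max\big(\rho_{|\al|}+\rho_{|\beta|},\,2^{-\max(|\al|,|\beta|)-2}\big).
\end{equation}

Call an interval $I$ \emph{filled} if $|F\cap I|\geq|I|/2$. Cells are filled. By the Remez and Markov inequalities, a polynomial $P$ of degree at most $m$ satisfies on a filled interval
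\begin{equation}\label{remez}
\sup_I|P|+|I|\sup_I|P'|\leq C(m)|I|^{-1/2}\|P\|_{L^2(F\cap I)}.
\end{equation}
Let $V_j$ be the space of functions which are polynomials of degree at most $m_j$ on each cell of level $j$. Let $\Pi_j$ be the orthogonal projection of $L^2(F,\psi)$ onto $V_j|_F$, with $\Pi_{-1}=0$. We regard $\Pi_jf$ as defined on the whole of each cell of level $j$. The spaces $H^r$ and $H^\infty=\bigcap_rH^r$ of functions on $F$ are defined by
\[\|f\|_{H^r}^2=\sum_j4^{rj}\|(\Pi_j-\Pi_{j-1})f\|_{L^2}^2.\]

\subsection{The group}
A \emph{letter} is a word $\al$ of length $k\geq k_0$. Write $\al=uvwd$, where $|u|=|v|=\lfloor k/3\rfloor$ and $d$ is the last digit, and set
\[\bar\al=vuw(1-d),\qquad \tau_\al=a^{-1}\log\big(2^k(1+0.w)\big)\in[Lk,Lk+L),\]
where $0.w$ is the binary fraction with digits $w$. The map $\al\mapsto\bar\al$ is an involution without fixed points, and $\tau_{\bar\al}=\tau_\al$.

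Cut $[Lk,Lk+L)$ into $2^j$ intervals of equal mass for $ae^{at}dt$, and call them time intervals of level $j$. The product of a time interval of level $|w|$ and two cells of level $\lfloor k/3\rfloor$ contains exactly two points $(\tau_\al,x_\al,x_{\bar\al})$, and it has mass $2$ for $ae^{at}dt\,d\psi\,d\psi$. Hence, if $\Phi$ has Lipschitz constant $\mathrm{Lip}(\Phi)$ on each such box,
\begin{equation}\label{equi}
\Big|\sum_{|\al|=k}\Phi(\tau_\al,x_\al,x_{\bar\al})-\int_{Lk}^{Lk+L}\!\!\iint\Phi\,d\psi\,d\psi\,ae^{at}dt\Big|\leq C2^{2k/3}\mathrm{Lip}(\Phi).
\end{equation}

Given numbers $\xi_\al=\xi_{\bar\al}\in[-1,1]$, put
\[t_\al=T+\tau_\al+\xi_\al,\qquad \gamma_\al(z)=x_\al-\frac{e^{-t_\al}}{z-x_{\bar\al}}.\]
Then $\gamma_{\bar\al}=\gamma_\al^{-1}$, and $\gamma_\al$ maps the exterior of the disc of radius $e^{-t_\al/2}\leq2^{-500|\al|}$ about $x_{\bar\al}$ onto the disc of the same radius about $x_\al$. These discs have disjoint closures. The $\gamma_\al$ therefore generate a free discrete group $\Gamma$, and we set $X=\Gamma\backslash\hh^2$.

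An arc outside all the discs which joins the tops of two paired circles projects to a closed curve in $X$. For fixed $u\neq v$ and $d$, the $2^{|w|}$ pairs $\{x_\al,x_{\bar\al}\}$ are mutually interlaced, so the intersection matrix of their curves has rank at least $2^{|w|}-1$. Thus $X$ has infinite genus.

\subsection{The Poincar\'e series as a bilinear form}
A \emph{field} $f$ consists of a function $f|_F\in L^2(F)$ and a family of \emph{jets} $Jf=(f_\al)$, where $f_\al=(f_{\al,i})_{i\geq0}\in\ell^2$ for each letter $\al$. A family of jets is also regarded as a field vanishing on $F$. An analytic function defines a field by
\[f_{\al,i}=4^{-|\al|i}f^{(i)}(x_\al)/i!.\]
Let $u_{\al,i}$ be the field of the function $|x-x_\al|^{-2s}\big(4^{-|\al|}/(x_\al-x)\big)^i$, its jet at $\al$ being set equal to zero. On families of jets define
\[Qw=\sum_{\al,i}\binom{-2s}{i}w_{\al,i}u_{\al,i},\qquad
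(Sv)_{\bar\al,i}=\binom{-2s}{i}^{-1}16^{|\al|i}e^{-(s+i)t_\al}v_{\al,i}.\]
The matrices $S$ and $JQ$ are symmetric; the entries of $JQ$ are Taylor coefficients of $|x-y|^{-2s}$. The matrix $S$ has a simple pole at $s=-j/2$, $j\in\nn_0$, only in the entries with $i>j$. The product $QS$ is entire, and Taylor's formula gives
\begin{equation}\label{transfer}
QSJf=\sum_\al(\gamma_\al')^s\,f\circ\gamma_\al,
\end{equation}
where the term $\al$ is omitted from the jet at $\bar\al$.

For $s\in\dd$, the blocks of $S$ of level $k$ are $O(e^{-aT}2^{-1.9k})$. By (\ref{sep}), the block $(\al,\beta)$ of $JQ$ is $O(2^{(|\al|+|\beta|)/100})$. So $JQS$ has norm $O(e^{-aT})$ on the space $\ell_*$ of families with $\sup2^{-|\al|/4}\|v_\al\|<\infty$. For $T$ large and $Jf,Jg\in\ell_*$ we may define the symmetric form
\begin{equation}\label{defT}
\mc{T}(s;f,g)=\sum_{n\geq0}\cjg Jf,S(JQS)^nJg\cjd,\qquad s\in\dd.
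\end{equation}

Let $\mc{O}$ be the space of bounded holomorphic functions on $\{|x|<2\}$. Let $P_z(x)=\Im(z)/|z-x|^2$ be the Poisson kernel and $G_s$ the Green kernel of $\hh^2$. Recall from \cite{B} that $G_s$ is finite-meromorphic on $\cc$. Moreover $y^{-s}G_s(x+iy,z')$ is analytic in $(x,y^2)$ near $y=0$, with boundary value $\kappa(s)P_{z'}(x)^s$, where
\[\kappa(s)=\frac{\Gamma(s)}{2\sqrt{\pi}\,\Gamma(s+\demi)}.\]

\begin{lem}\label{green}
The form $\mc{T}$ on $\mc{O}\times\mc{O}$ is holomorphic in $\{\Re(s)>2a\}$, and for $|z|,|z'|>3$,
\[\sum_{\gamma\in\Gamma\setminus\{1\}}G_s(z,\gamma z')=\kappa(s)\,\mc{T}(s;P_z^s,P_{z'}^s).\]
\end{lem}
\textsl{Proof}: the diagonal blocks of $JQ$ vanish, so (\ref{defT}) is a sum of terms $\mc{T}_\gamma$ indexed by the reduced words $\gamma\neq1$. For real $|x|>2$ we have $\cjg J|x-\cdot|^{-2s},w\cjd=(Qw)(x)$. Thus, by (\ref{transfer}),
\begin{equation}\label{word}
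\mc{T}_\gamma(|x-\cdot|^{-2s},g)=\gamma'(x)^sg(\gamma x).
\end{equation}
In particular $\sum\gamma'(3)^{2a}<\infty$. Expanding (\ref{word}) in powers of $1/x$ and applying Cauchy's formula on $|x|=3/2$ gives $\|\mc{T}_\gamma\|\leq C_s\gamma'(3)^{\Re(s)}$ on $\mc{O}\times\mc{O}$ when $\Re(s)>0$. This proves the first claim.

Both $\kappa(s)\mc{T}_\gamma(P_z^s,P^s_{z'})$ and $G_s(z,\gamma^{-1}z')$ are eigenfunctions in $z=x+iy$, of the form $y^s$ times an analytic function of $(x,y^2)$. By (\ref{word}) they have the same boundary value. The equation determines the other Taylor coefficients, so they coincide.
\qed

\section{The parametrix}\label{param}

In this section the $\xi_\al$ are arbitrary. Let $\fs$ and $\fs'$ be the spaces of families of jets whose norms are respectively negligible and tempered in $|\al|$.

\subsection{Reading the jets on $F$}
Fix a letter $\al$ and write $k=|\al|$, $m=m_k$. For $i\leq m$, choose a real density $\Lambda_i^0\in C_0^\infty(1<|y|<2)$ of parity $(-1)^i$ with $\Lambda^0_i(y^j)=\delta_{ij}$ for $0\leq j\leq m$. Set
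\[\Lambda^1_i(f)=\Lambda^0_i\Big(\prod_{0\leq j\leq m,\ j\equiv i\,(2)}\frac{y\partial_y+2s+j}{i+2s+j}\,f\Big).\]
This density has the same moments as $\Lambda_i^0$ up to order $m$, and it annihilates $|y|^{-2s}y^{-j}$ for $0\leq j\leq m$. It is bounded by $C(m)$ on $\strip$. Its poles are simple and lie at integers $s=-l$ with $i\leq2l$.

Put $x=x_\al+\rho_ky$, and cut $\{1<|y|<2\}$ into intervals of $x$-length $d=\rho_k/\lceil2^{\eps k/2}\rceil$. They lie in $I_\al$, and a gap meeting one of them has a level $j$ with $2^{-j}\leq C\rho_k$. The gaps therefore cover at most
\[\sum_{2^{-j}\leq C\rho_k}(2+2^{j+1}d)\,2\rho_j\leq C\rho_k^{\eps}(\rho_k+d)=o(d)\]
of each interval. So the intervals are filled if $k_0$ is large. On each of them, let $\mathrm{pr}f$ be the polynomial of degree at most $m$ closest to $f|_F$ in $L^2$. For $\bullet=0,1$ define
\[(D^\bullet f)_{\al,i}=f_{\al,i}-(4^{-k}/\rho_k)^i\Lambda^\bullet_i(\mathrm{pr}f)\quad(i\leq m),\qquad (D^\bullet f)_{\al,i}=f_{\al,i}\quad(i>m).\]
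The component $D^\bullet_\al$ annihilates the polynomials of degree at most $m$ on $I_\al$. By (\ref{remez}), the subtracted term is the integral of $f$ against a density of size $C(m)/\rho_k$ supported in $F\cap\{|x-x_\al|\leq2\rho_k\}$.

\begin{lem}\label{local}
Uniformly in $i$, the norm of $2^iD^\bullet_\al u_{\beta,i}$ is negligible in $|\al|$ in the two cases
\[\beta\neq\al\ \text{ and }\ |\beta|\leq(1+\eps/2)|\al|;\qquad\qquad \beta=\al\ \text{ and }\ \bullet=1.\]
In the other cases it is tempered in $|\beta|$. For each $r$, $2^i\|u_{\beta,i}\|_{H^r}$ is tempered in $|\beta|$.
\end{lem}
\textsl{Proof}: at distance at least $\rho_{|\beta|}/2$ from $x_\beta$, the holomorphic extensions of $u_{\beta,i}$ are bounded by $2^{C|\beta|}2^{-|\beta|i/2}$. This gives the tempered bound for $D^\bullet_\al u_{\beta,i}$. By Taylor's formula on the cells of level $j\geq4|\beta|$, it also gives the bound in $H^r$.

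In the first case, (\ref{sep}) shows that this estimate holds on the disc of radius $2^{\eps k/3}\rho_k$ about $x_\al$. Subtracting the Taylor polynomial of degree $m_k$ gains a factor $C(m_k)2^{-\eps km_k/3}$, which is negligible.

In the second case the terms $i>m_k$ are already negligible. For $i\leq m_k$, the densities $\Lambda^1_j$ annihilate $u_{\al,i}$, whose jet at $\al$ is zero. Replacing $u_{\al,i}$ by $\mathrm{pr}\,u_{\al,i}$ causes an error $2^{Ck}2^{-\eps km_k/2}$.
\qed\\

Let $\fS$ be the space of fields with $f|_F\in H^\infty$ and $D^0f\in\fs$, topologized as $H^\infty\times\fs$. It contains $\mc{O}$ and $\fs$, and its elements have jets of size $2^{o(k)}$. By Lemma \ref{local}, $Q:\fs\to\fS$ is entire. The difference $D^1_\al-D^0_\al$ depends only on $f|_F$ and annihilates $V_{|\al|}$, so $D^1$ also maps $\fS$ to $\fs$.

\subsection{Damping of high frequencies}
We may assume that the set $\mc{Z}$ of Theorem \ref{presc} is invariant under conjugation. Enumerate $\mc{Z}\cup(-\demi\nn_0)$ as $(s_j)$. Arakelyan's theorem \cite{Ga} gives entire functions $g_j$ with
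\[g_j(s_j)=1,\qquad |g_j(s)|\leq2^{-j}|e^{s^2}|\ \text{ on }\ \strip\cup\{|s|\leq|s_j|-1\}.\]
We choose them compatibly with conjugation and set
\[\varpi=\prod_j(1-g_j),\qquad h=c_1\sum_{s_j\in\mc{Z}}\frac{g_j(s)}{s-s_j},\]
with a small constant $c_1>0$. Let $\phi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\varphi_l(t)=\phi(t/L-l+1)-\phi(t/L-l)$ and
\[\chi_l(s)=1-\varpi(s)^2\big(1-\exp(4^{-\eps l}s^2)\big)^{m_l},\qquad\chi(t,s)=\sum_{l\geq0}\varphi_l(t)\chi_l(s).\]
Then $1-\chi_l$ is negligible in $l$, and on $\strip$
\begin{equation}\label{chi}
|\chi_l|\leq C(m_l)e^{-4^{-\eps l}\Im(s)^2},\qquad|1-\chi_l|\leq C(m_l)\min(1,2^{-\eps l}|s|)^{2m_l}.
\end{equation}
Let $S^\flat$ be obtained from $S$ by multiplying the block $\al$ by $\chi(\tau_\al,s)$, and define $\mc{T}^\flat$ by (\ref{defT}) with $S^\flat$ in place of $S$. The difference $S^\sharp=S-S^\flat:\fs'\to\fs$ is entire, has compact blocks, and vanishes at every $s_j$.

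Set $Av=v-QS^\flat v$, an entire family of operators $\fs\to\fS$. For $s\in\dd$ the series telescopes:
\begin{equation}\label{tele}
\mc{T}^\flat(f,Av)=\cjg Jf,S^\flat v\cjd.
\end{equation}

From now on, blocks are indexed by the pairs $\{\al,\bar\al\}$. Let $N$ be the block diagonal part of $D^0A$. Let $\pi_l$ be the projection onto the components $i\leq2l$ of the jets. On a block of level $k$, choose by Lagrange interpolation a diagonal matrix $\Theta(s)$, polynomial in $e^{-s}$, with $\Theta(-l)=\demi\pi_l$ for $0\leq2l\leq m_k$. Define
\[D=\Theta D^0+(1-\Theta N)D^1.\]
The role of $\Theta$ is to keep the poles at $-\nn_0$ of finite rank.

On families of jets, $D$ acts as $1+\Theta(1-N)$. For $s\in\strip$, the blocks of $1-N$ of level $k$ are $O(2^{-k/3})$. Here the Gaussian in (\ref{chi}) absorbs the factor $\exp(2^{-k/2}|\Im(s)|)$ in the Cauchy estimates for the jets. Hence, if $k_0$ is large, each $f\in L^2(F)$ has a unique extension $\Sigma f$ to a field with $D\Sigma f=0$. Uniformly in $\strip$,
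\begin{equation}\label{sigma}
\|(\Sigma f)_\al\|^2\leq C(m_k)\rho_k^{-1}\int_{I_\al\cup I_{\bar\al}}|f|^2d\psi.
\end{equation}
The form announced in the introduction is
\[M(s;f,g)=\mc{T}^\flat(s;\Sigma f,\Sigma g),\qquad f,g\in H^\infty,\quad s\in\dd.\]

\subsection{Reduction to the Cantor set}

\begin{prop}\label{crit}
Suppose that $M$ extends to $\Omega$ as a finite-meromorphic family of forms on $H^\infty$. Then $\mc{T}$ extends meromorphically to $\Omega$ as a family of forms on $\fS$. It is finite-meromorphic outside $-\demi\nn_0$, and $(s-s_0)\mc{T}$ is finite-meromorphic near each $s_0\in-\demi\nn_0$. If $M(s;1,1)$ has a pole at a point of $\mc{Z}$, then so does $\mc{T}$.
\end{prop}
\textsl{Proof}: call a finite-meromorphic family $K$ on $\fs$ \emph{smoothing} if, over each compact set of $s$, it extends to some weighted $\ell^2$ space as a compact operator with values in $\fs$. If $1-K$ is injective at one regular point, the analytic Fredholm theorem and the identity $(1-K)^{-1}=1+K(1-K)^{-1}$ show that $(1-K)^{-1}$ is finite-meromorphic on $\fs$.\\

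\emph{Step 1: away from $-\nn_0$.} Write $DA=1-K_1-K_2$, where $K_1$ collects the blocks $(\al,\beta)$ with $|\beta|>(1+\eps/2)|\al|$. The block diagonal part of $K_2$ is that of $(1-\Theta N)D^1QS^\flat$. By Lemma \ref{local}, all the blocks of $K_2$ are compact and negligible, so $K_2$ is smoothing.

The blocks of $K_1$ are $O(2^{C|\beta|})$. The block $(\al,\beta)$ of $\sum_nK_1^n$ is a finite sum over chains whose levels increase geometrically up to $|\beta|$. The levels in one chain add up to at most $(1+2/\eps)|\beta|$, and there are at most $2^{|\beta|}$ sequences of levels. This block is therefore tempered in $|\beta|$, and it vanishes if $|\beta|<|\al|$. Thus $(1-K_1)^{-1}$ exists on $\fs$ and is holomorphic.

For $s\in\dd$ we have $DA=1+O(e^{-aT})$ on $\ell_*$, which is injective. It follows that $(DA)^{-1}$ is finite-meromorphic on $\cc\setminus(-\nn_0)$.

For $f\in\fS$ put $v_f=(DA)^{-1}Df$ and $f_0=f-Av_f$. Then $Df_0=0$, so $f_0=\Sigma(f_0|_F)$ when $s\in\dd$. By (\ref{tele}) and symmetry,
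\begin{equation}\label{formula}
\mc{T}^\flat(f,g)=M(f_0|_F,g_0|_F)+\cjg Jf_0,S^\flat v_g\cjd+\cjg S^\flat v_f,Jg\cjd.
\end{equation}
This continues $\mc{T}^\flat$ to $\Omega\setminus(-\nn_0)$. Every factor is finite-meromorphic except $S^\flat$, which has simple poles at the half-integers.\\

\emph{Step 2: near $s=-l$, $l\in\nn_0$.} Let $v=\pi_lv$ be supported in one pair $\{\al,\bar\al\}$ with $m_k\geq2l$. Then $v_\al$ is the jet of a polynomial of degree at most $2l$, and $f\mapsto(\gamma_\al')^{-l}f\circ\gamma_\al$ preserves these polynomials. Let $(\iota v)_{\bar\al}$ be the jet at $\bar\al$ of the image of $v_\al$, and define $(\iota v)_\al$ in the same way. We have $\iota^2=1$, and $\iota$ is tempered. Since $\chi(t,-l)=1$, formula (\ref{transfer}) gives
\begin{equation}\label{poly}
A(-l)v=(1+\iota)v-(\text{the field of a polynomial of degree}\leq2l).
\end{equation}
Hence $N(-l)v=(1+\iota)v$.

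Let $\pi$ be the projection equal to $\demi(1-\iota)\pi_l$ on the blocks with $m_k\geq2l$, and to $0$ on the finitely many other blocks. The residue of $D^1$ takes values in the range of $\pi_l$. On that range $1-\Theta N=\demi(1-\iota)$ at $s=-l$. So on the blocks with $m_k\geq2l$, the residue of $D$ takes values in the range of $\pi$.

Put $Z=(s+l)\pi+1-\pi$. Then $ZD$ is holomorphic, apart from finitely many rows whose residues have finite rank. By (\ref{poly}), the residue of $AZ^{-1}$ takes values in the polynomials of degree at most $2l$, so it has finite rank. The rows of $ZD$ with $m_k\geq2l$ annihilate these polynomials. The corresponding rows of $ZDAZ^{-1}$ are thus holomorphic. Their blocks obey the bounds of Step 1 on a small circle about $-l$, and hence inside it.

Putting the remaining rows into $K_2$, we conclude as in Step 1 that $(ZDAZ^{-1})^{-1}$ is finite-meromorphic near $-l$. The same is then true of $f\mapsto Zv_f$ and of $f\mapsto f_0$. Finally
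\[(s+l)S^\flat Z^{-1}=S^\flat\pi+(s+l)S^\flat(1-\pi)\]
is holomorphic, because $S^\flat\pi_l$ has no pole at $-l$. By (\ref{formula}), $(s+l)\mc{T}^\flat$ is finite-meromorphic near $-l$.\\

\emph{Step 3: removal of the damping.} Define $Y:\fS\to\fs'$ by
\[\cjg Yf,w\cjd=\cjg Jf,w\cjd+\mc{T}^\flat(f,Qw).\]
On $\dd$ we have $Y=(1-JQS^\flat)^{-1}J$, and the resolvent identity reads
\begin{equation}\label{undamp}
\mc{T}(f,g)=\mc{T}^\flat(f,g)+\cjg Yf,(1-S^\sharp YQ)^{-1}S^\sharp Yg\cjd,
\end{equation}
the inverse existing for $T$ large. As $S^\sharp$ vanishes on $-\demi\nn_0$, the family $S^\sharp Y$ is finite-meromorphic on all of $\Omega$, and $S^\sharp YQ$ is smoothing. So (\ref{undamp}) gives the stated continuation of $\mc{T}$.

Suppose that $\mc{T}$ is holomorphic at $s_0\in\mc{Z}$. Exchange the roles of $S$ and $S^\flat$ in (\ref{undamp}). Since $S^\sharp(s_0)=0$, we find that $\mc{T}^\flat$ is holomorphic at $s_0$. But $D1=0$, so $\mc{T}^\flat(1,1)=M(1,1)$. This proves the last claim.
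\qed

\section{Estimates in a strip and choice of the generators}\label{choice}

\begin{prop}\label{fixed}
One can choose $T$ and the $\xi_\al$ so that $M$ extends to $\Omega$ as a finite-meromorphic family of forms on $H^\infty$, and $M(s;1,1)$ has a pole at each point of $\mc{Z}$.
\end{prop}

The proof occupies this section. Constants here do not depend on $k_1$, $T$ or the $\xi_\al$.

\subsection{A convolution algebra and a Hilbert space}
Let $W(t)=\cjg t\cjd^{-2}\min(e^{\sigma t},e^{3at})$. Let $\mc{A}_q$ be the Banach space of transforms $\hat c$ of scalar or operator valued functions whose weak derivatives satisfy $\|c^{(j)}(t)\|\leq CW(t)$ for $j\leq q$. They are holomorphic in $\{\sigma<\Re(s)<3a\}$. Since $W*W\leq CW$, we have $\mc{A}_q\mc{A}_{q'}\subset\mc{A}_{q+q'}$. We use three more facts.
\begin{itemize}
\item[(a)] Let $B$ be holomorphic on $\{\sigma-\eps a\leq\Re(s)\leq4a\}$. If $B=O(\cjg s\cjd^{-q-2})$, then $B\in\mc{A}_q$, by a shift of contour. Hence, if $B=O(\cjg s\cjd^d)$, it multiplies $\mc{A}_{q+d+2}$ into $\mc{A}_q$.
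\item[(b)] On $\mc{A}_q$, multiplication by $1/s$ is bounded, and multiplication by $e^{-sT}$ has norm $o(1)$ as $T\to\infty$.
\item[(c)] For $\delta$ near $a$, the map $B\mapsto(B(s)-B(\delta))/(s-\delta)$ is uniformly bounded on $\mc{A}_0$, and also on $\{B\in\mc{A}_q:B(\delta)=0\}$. Indeed it sends $c$ to $e^{\delta t}\int_{-\infty}^te^{-\delta u}c(u)du$ for $t<0$ and to $-e^{\delta t}\int_t^\infty e^{-\delta u}c(u)du$ for $t>0$.
\end{itemize}

We regard a field as a function on $F\cup\{x_\al\}$, with $f(x_\al)=f_{\al,0}$, together with the rescaled higher jets
\[\tilde f_{\al,i}=\exp(4^{-|\al|}s^2)\,2^{-10|\al|i}f_{\al,i},\qquad i\geq1.\]
Let $\nu=\psi+\sum_\al2^{-(1+2\eps)|\al|}\delta_{x_\al}$. In these coordinates define a Hilbert space $\mc{H}$ by
\[\|f\|^2_{\mc{H}}=\|f\|^2_{L^2(\nu)}+\sum_j2^{j/5}\mathrm{dist}_{L^2(\nu)}(f,V_j)^2+\sum_{\al,\,i\geq1}|\tilde f_{\al,i}|^2.\]
Restriction to $F$ maps $\mc{H}$ boundedly into $H^{1/10}$.

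\begin{lem}\label{QS}
On $\strip$, the families $\Sigma:H^{1/10}\to\mc{H}$ and $Q:\mc{H}'\to\mc{H}$ are holomorphic, with norms $O(1)$ and $O(\cjg s\cjd)$. Here $Q$ is extended to $\mc{H}'$ through the kernel $|x-y|^{-2s}1_{x\neq y}$.
\end{lem}
\textsl{Proof}: by (\ref{sigma}), $\Sigma$ is bounded from $L^2(F)$ to $L^2(\nu)$, and the rescaled jets of $\Sigma f$ are bounded in $\ell^2$. Also $\Sigma$ maps $V_j|_F$ into $V_j$, since the blocks of $D$ of level at least $j$ annihilate $V_j$. This gives the bound on $\Sigma$.

An atom of $\nu$ weighs at most a constant times the length of its gap, so $\nu\{y:0<|x-y|\leq d\}\leq Cd$ for every $x\in F\cup\{x_\al\}$. Approximate the kernel by a constant on products of cells of level $j$, and by $0$ near the diagonal. Its squared distance to $V_j\otimes V_j$ in $L^2(\nu\times\nu)$ is then at most
\[C\cjg s\cjd^2\int_0^1\min(1,2^{-j}/y)^2y^{-16a}dy\leq C\cjg s\cjd^22^{-2j/3}.\]
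Since $2/5<2/3$, this part of the kernel lies in $\mc{H}\otimes\mc{H}$.

An entry involving a rescaled jet $(\beta,i)$ is computed by Cauchy's formula on $|y-x_\beta|=2^{-7|\beta|}$, which gives a factor $2^{-5|\beta|i}$. On this circle the bounds for the kernel increase by at most $C\exp(2^{-|\beta|}|\Im(s)|)$, and the Gaussian in the rescaling absorbs this. As a function of $x$, the kernel is then $O(2^{|\beta|})$, with Lipschitz constant $O(\cjg s\cjd4^{|\beta|})$ on the cells of level greater than $|\beta|$. These entries therefore also form a Hilbert--Schmidt operator of norm $O(\cjg s\cjd)$.
\qed

\subsection{Words with one letter}
Let $\mc{C}$ be the set of pairs $(c,\zeta)$ of the following kind. First, $c(t)$ is a real symmetric form on $H^{1/10}$, with $\|\hat c\|_{\mc{A}_{17}}\leq1$. Second, $\zeta_\al=\zeta_{\bar\al}$ is real, vanishes for $|\al|<k_1$, and satisfies $|\zeta_\al|\leq2^{-1.5\eta|\al|}$. We give $\mc{C}$ the topology of convergence of each $\zeta_\al$ and of locally uniform convergence of each matrix entry of $c$. It is compact, convex and metrizable. Put
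\[\Pi(t)=\sum_j\phi(\eps t/L-j)(\Pi_j-\Pi_{j-1}),\qquad \tilde c(t)=\phi(t-Lk_1)\,\Pi(t)c(t)\Pi(t).\]
For $t\in[Lk,Lk+L)$, the kernel $\tilde c(t,x,y)$ is polynomial on products of cells of level $\lceil\eps(k+1)\rceil$. By (\ref{remez}), it and its first derivatives are $O(2^{(1-\eta+O(\eps))k})$. We take
\begin{equation}\label{xi}
\xi_\al=-\frac{\tilde c(\tau_\al,x_\al,x_{\bar\al})}{ae^{a\tau_\al}}-\zeta_\al=O(2^{-(\eta-O(\eps))|\al|}).
\end{equation}
This vanishes for $|\al|<k_1$, so $|\xi_\al|\leq1$ when $k_1$ is large.

For $|\al|=k$ write $f^{(k)}=\Pi_{\lfloor k/10\rfloor}(f|_F)$ and $e_\al(f,g)=f^{(k)}(x_\al)g^{(k)}(x_{\bar\al})$. Let $\omega(t)=\phi(t-Lk_0)ae^{at}$. Then $\hat\omega=\omega_0(s)/(s-a)$, where $\omega_0$ is entire and belongs to every $\mc{A}_q$. Define a form $b$ on $\mc{H}$, at first for $s\in\dd$, by
\[e^{sT}\cjg Jf,S^\flat Jg\cjd=\hat\omega(s)\psi(f)\psi(g)+b(s;f,g).\]

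\begin{lem}\label{one}
Uniformly on $\mc{C}$, the form $b$ is bounded in $\mc{A}_{12}$, and
\begin{equation}\label{dec}
b=s\,\widehat{\tilde c}+s\sum_\al\zeta_\al e^{-s\tau_\al}e_\al+b'+\mc{E}.
\end{equation}
Here $b'$ is an entire family of forms on $H^{1/10}$, and $\mc{E}$ is a family of forms on $\mc{H}$, holomorphic and $O(\cjg s\cjd^{-14})$ in $\{(1-1.9\eta)a\leq\Re(s)\leq4a\}$.
\end{lem}
\textsl{Proof}: in the rescaled coordinates, the entries of $S^\flat$ with $i\geq1$ carry a factor $2^{-900|\al|i}$. They also keep a Gaussian factor from (\ref{chi}), so they belong to $\mc{E}$. There remains
\[\sum_k\sum_{|\al|=k}\chi(\tau_\al,s)e^{-s\tau_\al}e^{-s\xi_\al}f(x_\al)g(x_{\bar\al}).\]
We have $\sum_{|\al|=k}|f(x_\al)g(x_{\bar\al})|\leq2^{(1+2\eps)k}\|f\|_{L^2(\nu)}\|g\|_{L^2(\nu)}$. In the term of level $k$ we make three replacements.
\begin{itemize}
\item Replace $f,g$ by $f^{(k)},g^{(k)}$. By (\ref{remez}), the $L^2(\nu)$ norm of $f-f^{(k)}$ on the cells of level $\lfloor k/10\rfloor$ is at most $C(m_k)2^{-k/100}\|f\|_{\mc{H}}$.
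\item Replace $e^{-s\xi_\al}$ by $1-s\xi_\al$. By (\ref{xi}) the difference is $O(|s|^22^{-(2\eta-O(\eps))k})$.
\item Except in the part containing $\zeta_\al$, replace the sum by the integral in (\ref{equi}). The function $f^{(k)}(x)g^{(k)}(y)$ has Lipschitz constant at most $C(m_k)2^{k/5}\|f\|\|g\|$ on each box.
\end{itemize}
By (\ref{chi}), each of these costs at most $C2^{(1-2\eta+O(\eps))k}e^{-Lk\Re(s)}\cjg s\cjd^{-14}$. Summed over $k$, the errors belong to $\mc{E}$. We are left with
\[\int_{Lk_0}^\infty\chi(t,s)e^{-st}\big(ae^{at}\psi\otimes\psi+s\tilde c(t)\big)dt+s\sum_\al\chi(\tau_\al,s)\zeta_\al e^{-s\tau_\al}e_\al.\]

Up to an integral over $[Lk_0,Lk_0+1]$, which belongs to $\mc{E}$, the coefficient of $\psi\otimes\psi$ is $\hat\omega-\sum_l(1-\chi_l)\widehat{\varphi_l\omega}$. On $\strip$ we have $|\widehat{\varphi_l\omega}|\leq C_q2^l\cjg s\cjd^{-q}$ for every $q$. For large $l$ we also have $|1-\chi_l|\leq C(m_l)4^{-l}|s|^{2/\eps}$. So this sum belongs to $\mc{E}$.

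The term containing $\tilde c$ equals $s\widehat{\tilde c}-s\sum_l(1-\chi_l)\widehat{\varphi_l\tilde c}$, and the last sum is entire. For $\sigma-\eps a\leq\Re(s)\leq4a$ we have $\|\widehat{\varphi_l\tilde c}\|\leq C2^{\eps l}\cjg s\cjd^{-17}$ and $|1-\chi_l|\leq C(m_l)4^{-\eps l}|s|^2$. By (a), the whole term is bounded in $\mc{A}_{12}$.

The term containing $\zeta$ is $O(\cjg s\cjd^{-14})$ in the same strip, by (\ref{chi}) and the bound on $\zeta_\al$. Removing $\chi$ from it changes it by an entire function.
\qed

\subsection{Longer words}

\begin{lem}\label{long}
For $T$ large, we have as forms on $H^{1/10}$
\[e^{sT}M=b(\Sigma\,\cdot,\Sigma\,\cdot)+\mc{P}+\mc{K}.\]
Here $\mc{P}$ is meromorphic on $\cc$ with one simple pole, of rank one, and $\|\mc{K}\|_{\mc{A}_{17}}=o(1)$ as $T\to\infty$, uniformly on $\mc{C}$.
\end{lem}
\textsl{Proof}: regard $b$ as an operator $\mc{H}\to\mc{H}'$. By (a), (b) and Lemmas \ref{QS} and \ref{one}, $e^{-sT}Qb=o(1)$ in $\mc{A}_9$. So $b_1=b(1-e^{-sT}Qb)^{-1}$ is defined, and $b_1-b=o(1)$ in $\mc{A}_{21}$. After composition with $\Sigma$ on both sides, this difference is $o(1)$ in $\mc{A}_{17}$.

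The formula for a perturbation of rank one gives, on $\dd$,
\[e^{sT}\mc{T}^\flat=b_1+\frac{\omega_0(s)\,\psi_1\otimes\psi_1}{s-a-w(s)},\]
where $\psi_1=\psi+e^{-sT}b_1Q\psi$ and $w=e^{-sT}\omega_0\cjg\psi_1,Q\psi\cjd$. Since $w=o(1)$ in $\mc{A}_0$, the denominator has exactly one zero $\delta$ near $a$, and $\delta$ is real. By (c), the denominator equals $(s-\delta)(1-w_1)$ with $w_1=o(1)$ in $\mc{A}_0$.

After composition with $\Sigma$, the fraction becomes $(\omega_0\psi\otimes\psi+B)/(s-\delta)$. Because of the factor $\omega_0$, we have $B=o(1)$ in $\mc{A}_{17}$. Take
\[\mc{P}=\frac{\omega_0(s)\psi\otimes\psi+e^{(s-\delta)^2}B(\delta)}{s-\delta},\]
and apply (c) to the remainder.
\qed

\subsection{The fixed point}
\textsl{Proof of Proposition \ref{fixed}}: we define a map $(c,\zeta)\mapsto(c^*,\zeta^*)$ on $\mc{C}$.

By Lemma \ref{one}, $\mc{E}(\Sigma\,\cdot,\Sigma\,\cdot)=s\hat E$, where $E(t)$ is a real symmetric form on $H^{1/10}$ with
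\[\|E(t)\|+\|E'(t)\|\leq C\min(e^{(1-1.9\eta)at},e^{4at}).\]
For $k\geq k_1$ let $j=\lfloor\eps k\rfloor$. Let $\mc{V}_k$ be the space of real functions $\Phi(t,x,y)$, $t\in[Lk,Lk+L)$, which are polynomials of degree at most $m_j$ in each variable on every product of a time interval and two cells of level $j$. We give it the norm of $L^2(dt\,d\psi\,d\psi)$. Its dimension is $2^{O(\eps)k}$. Its unit vectors have suprema and Lipschitz constants at most $2^{O(\eps)k}$.

If $k_1$ is large, (\ref{equi}) therefore gives $\sum_{|\al|=k}\Phi(\tau_\al,x_\al,x_{\bar\al})^2\geq C^{-1}2^k\|\Phi\|^2$. So there is a unique $\Phi^*\in\mc{V}_k$ whose values $\zeta^*_\al=\Phi^*(\tau_\al,x_\al,x_{\bar\al})$ satisfy
\begin{equation}\label{moments}
\sum_{|\al|=k}\zeta^*_\al\Phi(\tau_\al,x_\al,x_{\bar\al})+\int_{Lk}^{Lk+L}\cjg E(t),\Phi(t)\cjd dt=0\quad\text{for all }\Phi\in\mc{V}_k.
\end{equation}
Uniqueness gives $\zeta^*_{\bar\al}=\zeta^*_\al$. Moreover $|\zeta^*_\al|\leq C2^{-(1.9\eta-O(\eps))k}\leq2^{-1.5\eta k}$ for $k_1$ large. We fix such a $k_1$ and put $\zeta_\al^*=0$ for $|\al|<k_1$.

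Next define $c^*$ by
\[s\,\widehat{c^*}=h\,\psi\otimes\psi-\mc{K}.\]
It is real and symmetric. By (a), (b) and Lemma \ref{long}, $\|\widehat{c^*}\|_{\mc{A}_{17}}\leq1$ once $c_1$ is small and $T$ is large. We fix such a $T$. The map now sends $\mc{C}$ into itself.

The map is continuous. Along a convergent sequence in $\mc{C}$, each $\xi_\al$ converges. Hence $\Sigma(s)$ converges strongly and $b(s)$ converges in norm on $\dd$. By Vitali's theorem, $b$ converges throughout $\{\sigma<\Re(s)<3a\}$. It follows that $\delta$ converges, and so do the matrix entries of $\mc{K}$ and $\hat E$ on $\dd$. The uniform bounds on $c^*$, $E$ and their derivatives then force the entries of $c^*$ and $E$ to converge locally uniformly. Thus each $\zeta^*_\al$ converges.

The Schauder--Tychonoff theorem provides a fixed point. At this point, (\ref{dec}) and Lemma \ref{long} give
\[e^{sT}M=h\,\psi\otimes\psi+\mc{P}+b'-s(\hat c-\widehat{\tilde c})+s\Big(\sum_\al\zeta_\al e^{-s\tau_\al}e_\al+\hat E\Big).\]
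It remains to show that the last two terms are holomorphic in $\Omega$ as forms on $H^\infty$.

As a form on $H^r$, $c(t)-\tilde c(t)$ is $O(e^{\sigma t}2^{-(r-1)\eps t/L})$ for $t\to+\infty$ and $O(e^{3at})$ for $t\to-\infty$. Since $r$ is arbitrary, this settles the first of the two terms.

In the second, the integral over $t<Lk_1$ is holomorphic in $\Omega$. Consider the contribution of $[Lk,Lk+L)$, $k\geq k_1$, evaluated on $f,g\in H^r$. Replacing $f,g$ by $\Pi_jf,\Pi_jg$ costs $O(2^{Ck-r\eps k})\|f\|_{H^r}\|g\|_{H^r}$, where $C$ is locally bounded in $s$ and independent of $r$. Replacing $e^{-st}$ by its Taylor polynomials of degree $m_j$ on the time intervals of level $j$ costs a negligible amount. What remains is zero, by (\ref{moments}). So the sum over $k$ converges uniformly on any compact set, provided that $r$ is large enough.
\qed

\section{Continuation of the resolvent}

Lemma \ref{green} only concerns points far from the circles. The next lemma removes this restriction.

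\begin{lem}\label{hartogs}
Let $\Gamma'$ be a subset of a torsion-free Fuchsian group, with $1\notin\Gamma'$. Suppose that $\sum_{\gamma\in\Gamma'}G_s(z,\gamma z')$ continues to $\cc$ as a finite-meromorphic family of kernels, holomorphic in a complex neighbourhood of some point $(z_0,z_0)$. Then for any ball $U\Subset\hh^2$, the same holds near $\bar U\times\bar U$ after finitely many terms are omitted.
\end{lem}
\textsl{Proof}: enlarge $U$ so that $z_0\in U$, and omit the $\gamma$ with $d(U,\gamma U)\leq1$. For $\Re(s)>1$, the remaining sum is holomorphic on a connected complex neighbourhood $\tilde U$ of $\bar U\times\bar U$. Multiply it by a non-zero entire function of $s$ which removes the poles near $(z_0,z_0)$, and expand the product as $\sum_jA_j(z,z')(s-2)^j$.

The functions $j^{-1}\log|A_j|$ are subharmonic and locally uniformly bounded above on $\tilde U$. They tend uniformly to $-\infty$ on an open subset. By the compactness theorem for subharmonic functions \cite[Th.~4.1.9]{H}, they tend to $-\infty$ locally uniformly on $\tilde U$. The series is therefore entire in $s$. The polar coefficients keep their finite rank by analytic continuation in $(z,z')$.
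\qed\\

\textsl{Proof of Theorem \ref{main}}: take the group given by Proposition \ref{fixed}. By Proposition \ref{crit} and Lemma \ref{green}, the kernel $\kappa(s)\mc{T}(P_z^s,P_{z'}^s)$ is meromorphic on $\cc$, and finite-meromorphic outside $-\demi\nn_0$. It is also finite-meromorphic on $-\demi-\nn_0$, where $\kappa$ vanishes.

At $s=-l\in-\nn_0$, the function $\kappa$ has a simple pole. Write $P_z^s=P_z^{-l}+(s+l)f_z(s)$, where $P_z^{-l}$ is a polynomial of degree $2l$. The term $\kappa(s)(s+l)^2\mc{T}(f_z,f_{z'})$ is finite-meromorphic. In each of the other terms, one argument lies in a fixed space of finite dimension, so all Laurent coefficients have finite rank.

For $\Re(s)>1$, the kernel of $R_X(s)$ is $\sum_{\gamma\in\Gamma}G_s(z,\gamma z')$. Lemma \ref{hartogs} now proves the first assertion.

For the second, let $X_0=\Gamma_0\backslash\hh^2$ be convex co-compact of infinite area. Then $\Gamma_0$ is a classical Schottky group \cite{B}. After a conjugation its circles lie in $\{|x-x_0|<1\}$, where $x_0\geq10$ is as large as we please. The group generated by $\Gamma_0$ and $\Gamma$ is their free product $\Gamma_1$, and it is discrete. Its quotient has infinite genus and contains $X_0$ with the half-disc $\{|z|\leq2\}$ removed. As $x_0\to\infty$, this half-disc leaves every compact subset of $X_0$.

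Let $\mc{O}_0$ be the space of bounded holomorphic functions on $\{|x-x_0|<2\}$. Summing $(\gamma')^sf\circ\gamma$ over $\Gamma_0\setminus\{1\}$ and over $\Gamma\setminus\{1\}$ defines operators $\mc{L}_0:\mc{O}_0\to\mc{O}$ and $\mc{L}:\mc{O}\to\mc{O}_0$. The first is compact and finite-meromorphic on $\cc$, because the transfer operator of $\Gamma_0$ is an entire family of compact operators \cite{GLZ}. The second is $\mc{L}f(x)=\mc{T}((x-\cdot)^{-2s},f)$, by (\ref{word}). It is finite-meromorphic too, since $(x-\cdot)^{-2s}$ is a polynomial when $s\in-\demi\nn_0$.

For large real $s$, and $z,z'$ at distance more than $3$ from $0$ and $x_0$, the normal form in a free product gives
\[\sum_{\gamma\in\Gamma_1\setminus\Gamma_0}G_s(z,\gamma z')=\kappa(s)\,\mc{T}\big((1+\mc{L}_0)P_z^s,\,(1-\mc{L}_0\mc{L})^{-1}(1+\mc{L}_0)P_{z'}^s\big).\]
The right side is finite-meromorphic on $\cc$, by the Fredholm theorem and the argument used above at $-\demi\nn_0$. We conclude with Lemma \ref{hartogs} and the continuation of $R_{X_0}(s)$ \cite{GZ1}.
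\qed\\

\textsl{Proof of Theorem \ref{presc}}: let $s_0\in\mc{Z}$. By Propositions \ref{fixed} and \ref{crit}, $\mc{T}$ has a pole at $s_0$. Let $B\neq0$ be its leading coefficient, a continuous form on $\fS$.

The fields with $f|_F$ in some $V_j$ and with only finitely many non-zero entries in $D^0f$ are dense in $\fS$. For $j$ large, such a field is given by one polynomial near each cell of level $j$ and one near each $x_\al$ with $|\al|<j$. By Runge's theorem, the polynomials are thus dense in $\fS$.

The closed span of the $P_z^{s_0}$, $|z|>3$, contains $(x-\cdot)^{-2s_0}$ for $x>3$. As $2s_0\notin-\nn_0$, expansion in $1/x$ shows that it contains every polynomial. So $B(P_z^{s_0},P_{z'}^{s_0})$ does not vanish identically. Since $\kappa(s_0)\neq0$ and $G_s$ is regular at $s_0$, Lemma \ref{green} shows that $s_0$ is a pole of $R_X$.
\qed\\

\textsl{Proof of Corollary \ref{higher}}: let $n=2q+1$, and let $\Gamma$ act on $\hh^{n+1}\simeq\hh^2\times\rr^{n-1}$ through the first factor. The hyperbolic cosine of the distance between $(z,v)$ and $(z',v')$ is $Ay+B$, where
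\[y=\cosh d(z,z'),\qquad A=\cjg v\cjd\cjg v'\cjd,\qquad B=-v\cdot v'.\]
Let $\mathsf{Q}_\mu$ be the Legendre function of the second kind, so that $2\pi G_s=\mathsf{Q}_{s-1}(y)$. The Green kernel of $\hh^{n+1}$ is a constant multiple of the derivative $\mathsf{Q}^{(q)}_\mu(Ay+B)$, with $\mu=s-1-q$. We have
\[\mathsf{Q}'_\mu=\mathsf{Q}'_{\mu+2}-(2\mu+3)\mathsf{Q}_{\mu+1},\qquad y\mathsf{Q}'_\mu=\mathsf{Q}'_{\mu+1}-(\mu+1)\mathsf{Q}_\mu.\]
So, modulo $O(y^{-\Re(\mu)-p})$, the operators $\partial_y$ and $y\partial_y+\mu$ act on $(\mathsf{Q}_{\mu+j})_{0\leq j<p}$ by triangular matrices polynomial in $\mu$. The first is nilpotent, and the second has eigenvalues $-1,\dots,-p$. Exponentiating them gives, for large $y$,
\[\mathsf{Q}^{(q)}_\mu(Ay+B)=A^{-\mu}\sum_{j<p}c_j(\mu,A^{-1},B)\,\mathsf{Q}_{\mu+j}(y)+O(y^{-\Re(\mu)-p}),\]
where the $c_j$ are polynomials.

For $\Re(\mu)+p>1$ the remainder is holomorphic in $\mu$, since its residues would be polynomials in $y$ tending to zero. It is also summable over $\Gamma$ there. We sum the expansion over all but finitely many elements of $\Gamma$ and apply Theorem \ref{main} to each $\mathsf{Q}_{\mu+j}$. The omitted terms are finite-meromorphic and $p$ is arbitrary, so the corollary follows.
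\qed

\begin{thebibliography}{BDR}
\bibitem[Ag]{Ag} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.
\bibitem[Al]{Al} B. Alpert, \emph{A class of bases in $L^2$ for the sparse representation of integral operators}, SIAM J. Math. Anal. 24 (1993).
\bibitem[An]{An} J. Andersson, \emph{Mittag-Leffler type theorems for Helson zeta-functions}, arXiv:2408.15713.
\bibitem[BR]{BR} I. Bochkov, R. Romanov, \emph{On zeroes and poles of Helson zeta functions}, arXiv:2106.15949.
\bibitem[B]{B} D. Borthwick, \emph{Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Progress in Math. 318, Birkh\"auser, 2016.
\bibitem[BG]{BG} D. Borthwick, C. Guillarmou, \emph{Upper bounds for the number of resonances on geometrically finite hyperbolic manifolds}, J. Eur. Math. Soc. 18 (2016).
\bibitem[BDR]{BDR} F. Broucke, G. Debruyne, Sz. R\'ev\'esz, \emph{Some examples of well-behaved Beurling number systems}, arXiv:2309.01567.
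\bibitem[BO]{BO} U. Bunke, M. Olbrich, \emph{Scattering theory for geometrically finite groups}, preprint, 1999.
\bibitem[CG]{CG} D. Calegari, D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006).
\bibitem[C]{C} R. Canary, \emph{On the Laplacian and the geometry of hyperbolic 3-manifolds}, J. Differential Geom. 36 (1992).
\bibitem[DD]{DD} I. Daubechies, R. DeVore, \emph{Approximating a bandlimited function using very coarsely quantized data}, Ann. of Math. 158 (2003).
\bibitem[FHP]{FHP} R. Froese, P. Hislop, P. Perry, \emph{The Laplace operator on hyperbolic three manifolds with cusps of non-maximal rank}, Invent. Math. 106 (1991).
\bibitem[Ga]{Ga} D. Gaier, \emph{Lectures on complex approximation}, Birkh\"auser, 1987.
\bibitem[G]{G} C. Guillarmou, \emph{Resonances on some geometrically finite hyperbolic manifolds}, Comm. Partial Differential Equations 31 (2006).
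\bibitem[GM]{GM} C. Guillarmou, R. Mazzeo, \emph{Resolvent of the Laplacian on geometrically finite hyperbolic manifolds}, Invent. Math. 187 (2012).
\bibitem[GLZ]{GLZ} L. Guillop\'e, K. Lin, M. Zworski, \emph{The Selberg zeta function for convex co-compact Schottky groups}, Comm. Math. Phys. 245 (2004).
\bibitem[GZ1]{GZ1} L. Guillop\'e, M. Zworski, \emph{Upper bounds on the number of resonances for non-compact Riemann surfaces}, J. Funct. Anal. 129 (1995).
\bibitem[GZ2]{GZ2} L. Guillop\'e, M. Zworski, \emph{Scattering asymptotics for Riemann surfaces}, Ann. of Math. 145 (1997).
\bibitem[H]{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem[MM]{MM} R. Mazzeo, R. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. 75 (1987).
\bibitem[S]{S} K. Seip, \emph{Universality and distribution of zeros and poles of some zeta functions}, arXiv:1812.11729.
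\end{thebibliography}
\end{document}
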